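\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pone}{\mathcal{P}_1(\RR^d)}
\newcommand{\dd}{{\rm d}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dx}{\Delta x}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Sharp error estimates for first order MFGs]{Unconditional convergence and sharp error estimates for Lagrange-Galerkin schemes for first order mean field games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

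\begin{document}

\begin{abstract}
We study two discretizations of first order mean field games systems with non-local couplings: the Lagrange-Galerkin scheme of Carlini, Silva, and Zorkot, and its area-weighted version, which is the semi-Lagrangian scheme of Carlini and Silva. We show that both converge in every dimension, with no relation between the time step $\Dt$, the space step $\Dx$, and the mollification parameter. For regular Lasry-Lions monotone couplings, a bounded and compactly supported initial density, and a suitable mollification parameter, we prove that the error is $O(\Dt+\min\{\sqrt{\Dx},\Dx/\sqrt{\Dt}\})$. The solution is not assumed to be smooth, and the estimate is optimal for every ratio between the two steps.
\end{abstract}

\maketitle

{\small\noindent{\bf AMS-Subject Classification:} 91A16, 49N80, 35Q89, 65M12, 65M15.}

\section{Introduction}

Mean Field Games (MFGs), introduced by Lasry and Lions~\cite{LL} and by Huang, Malham\'e, and Caines~\cite{HMC}, model differential games played by a continuum of identical agents. An equilibrium is described by a Hamilton-Jacobi-Bellman (HJB) equation for the value function, coupled with an equation for the distribution of the agents. When the dynamics are deterministic, both equations are of first order. The value function then has kinks in general, and the population is transported by a discontinuous velocity field.

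Several discretizations of deterministic MFGs are known to converge. They include semi-Lagrangian schemes~\cite{CamS,CS,CC}, approximations by finite MFGs~\cite{HS,GS}, and Lagrange-Galerkin (LG) schemes~\cite{CSZ,CCS}. Much less is known about rates. M\'esz\'aros and Osborne~\cite{MO} prove error bounds for a particle method under displacement monotonicity, a regime in which the value function has a Lipschitz gradient. For the vanishing viscosity approximation, Ciampa and Goffi~\cite{CG}, improving on~\cite{TZ}, obtain the order $1/2$ for the value function under a strengthened monotonicity condition. They also obtain the order $1/8$ for the distribution, in the quadratic Wasserstein distance, when the value functions are bounded in $W^{2,\infty}$.

This paper deals with the system
\begin{equation}\label{MFG}\tag{MFG}
\begin{aligned}
-\partial_tv+H(x,D_xv)&=F(x,m(t))&&\text{in }]0,T[\times\RR^d,\\
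\partial_tm-{\rm div}\big(D_pH(x,D_xv)m\big)&=0&&\text{in }]0,T[\times\RR^d,\\
v(T,\cdot)=G(\cdot,m(T)),\qquad m(0)&=m_0^*.
\end{aligned}
\end{equation}
Carlini and Silva~\cite{CS} introduced a fully discrete scheme for~\eqref{MFG}, with steps $\Dt$, $\Dx$ and a mollification parameter $\eps$, and proved its convergence for $d=1$. Carlini, Silva, and Zorkot replaced its transport step by an exactly integrated LG step. Their main result~\cite[Theorem~5.2]{CSZ} is the convergence of subsequences in every dimension, provided that $m_0^*$ has a compactly supported density in $L^{\mathsf p}$, with $\mathsf p>1$, and
\begin{equation}\label{old}
\Dx=o(\Dt),\qquad \Dt=O(\eps^2).
\end{equation}
This was recently extended in~\cite{CCS} to time-measurable data and $C^{1,1}$ Hamiltonians, which we do not consider. The scheme of~\cite{CS} is the cheaper, area-weighted, version of the LG scheme and is the one used in the two-dimensional test of~\cite{CSZ}, but it is not covered by that theorem.

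We prove the following results for both schemes and in every dimension.
\begin{enumerate}[{\rm(a)}]
\item Discrete solutions exist for all values of the parameters. Up to subsequences, they converge to a solution to~\eqref{MFG} whenever $(\Dt,\Dx,\eps)\to0$. Neither condition in~\eqref{old} is needed, and $m_0^*$ can be any probability density with finite first moment (Theorems~\ref{th:ex} and~\ref{th:conv}).
\item Suppose that the couplings are regular and Lasry-Lions monotone, not necessarily strictly, and that $m_0^*$ is bounded with compact support. Then, for every small $\lambda>0$, the uniform error in $v$ and the Wasserstein error in $m$ are at most
\[
C_\lambda\Big(\Dt+\min\Big\{\sqrt{\Dx},\frac{\Dx}{\sqrt{\Dt}}\Big\}+\eps^{1-\lambda}\Big)
\]
as soon as $\eps/\Dx$ exceeds a constant depending on $\lambda$. Without the latter condition, a H\"older rate still holds (Theorem~\ref{th:rate}).
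\item The dependence on $(\Dt,\Dx)$ in (b) is optimal over this class of data (Proposition~\ref{pr:sharp}). The best order of the schemes is therefore $(\Dx)^{2/3}$. It is reached for $\Dt$ proportional to $(\Dx)^{2/3}$, which is the time step used in the experiments of~\cite{CSZ}.
\end{enumerate}
To our knowledge, (b) is the first error estimate for a fully discrete approximation of~\eqref{MFG} which allows the value function to have kinks.

The proofs use no bound on the discrete densities. As in the analysis of upwind schemes in~\cite{DL,SS}, we view the transport step as a Markov chain. We compare this chain with one optimal trajectory at a time. For almost every initial point, the value function lies between two paraboloids along the whole trajectory, by a classical argument of optimal control (see~\cite{CanS} for background). This is enough for (a). Related almost everywhere results for one-sided Lipschitz fields are in~\cite{LS}.

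For (b), Gronwall's lemma loses a large power of the opening of the lower paraboloid. We reduce the loss to an arbitrarily small power by showing that, in self-similar variables, the chain is an approximate gradient descent for a function which almost decreases in time. This step uses a time-reversed evolution variational inequality in the spirit of~\cite{AGS}. Sharp semiconcavity estimates along generalized characteristics were used for another purpose in~\cite{CMS}. Finally, the coupling is handled by the Lasry-Lions argument and a quadratic growth inequality for the cost, which is close in spirit to the stability estimates for optimal transport in~\cite{CDM}.

Section~\ref{s:pre} contains the assumptions and the results on optimal trajectories. Sections~\ref{s:hjb} and~\ref{s:lg} treat the two equations separately, and the main theorems are proved in Section~\ref{s:mfg}. Section~\ref{s:sharp} gives the lower bound. A lemma of convex analysis is proved in the appendix. Numbered statements of~\cite{CSZ} refer to its arXiv version of March 2023.

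\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $\Pone$ for the probability measures with finite first moment, endowed with the $1$-Wasserstein distance $d_1$. The letter $\mu$ always denotes an element of $C([0,T];\Pone)$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$, $T$, the bounds in the assumptions in force, and the constant $C_{\rm b}$ and the kernel $\rho$ fixed below. They never depend on $\mu$ or on the discretization parameters.

A function $\phi$ is $K$-semiconcave if $\phi-K|\cdot|^2$ is concave, and $D^+\phi$ is its superdifferential. For such a function and $\ell\geq0$,
\begin{equation}\label{pinch}
|\phi|\leq K(|\cdot|^2+\ell^2)\quad\Longrightarrow\quad |q|\leq7K(|z|+\ell)\quad\text{for all }z\in\RR^d,\ q\in D^+\phi(z).
\end{equation}
Indeed, we may suppose that $\ell>0$ and $q\neq0$. With $r=|z|+\ell$ we have $r|q|\leq\phi(z)-\phi(z-rq/|q|)+Kr^2\leq7Kr^2$. The bound on $\phi$ is used only in $\overline B(0,2r)$.

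\subsection{Assumptions}
The first three assumptions are in force throughout the paper.
\begin{enumerate}[{\bf(H1)}]
\item $H(x,p)=\sup_{a\in\RR^d}\{\la a,p\ra-L(x,a)\}$, where $L$ is of class $C^2$, bounded from below, and, for some $c_L,C_L>0$,
\[
\max\{L,|D_xL|\}\leq C_L(1+|a|^2),\quad D^2_{aa}L\geq c_LI_d,\quad D^2_{xx}L\leq C_L(1+|a|^2)I_d.
\]
\item $F,G\colon\RR^d\times\Pone\to\RR$ are continuous and bounded. They are Lipschitz and semiconcave in $x$, uniformly in the measure.
\item $m_0^*\in\Pone$ is absolutely continuous.
\end{enumerate}
Assumptions {\bf(H1)} and {\bf(H2)} are those of~\cite{CSZ}, while {\bf(H3)} is weaker. For the error estimates we add the following.
\begin{enumerate}
\item[{\bf(H4)}] For $h=F,G$ and $m_1,m_2\in\Pone$, we have $\int(h(x,m_1)-h(x,m_2))\,\dd(m_1-m_2)(x)\geq0$.
\item[{\bf(H5)}] $F$, $G$, $D_xF$, and $D_xG$ are Lipschitz on $\RR^d\times\Pone$, $D^2L$ is bounded on $\RR^d\times B(0,R)$ for every $R$, and $m_0^*$ has a bounded density and compact support.
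\end{enumerate}
For example, $F(x,m)=F_0(x)+(r*m)(x)$ is allowed for any $F_0\in C_b^2(\RR^d)$ and any centered Gaussian kernel $r$.

By~\cite[Remark~2.1]{CSZ}, $L\geq|a|^2/C-C$, $H$ is of class $C^2$, and $|D_pH|\leq C(1+|p|)$. Moreover, $a=D_pH(x,p)$ if and only if $p=D_aL(x,a)$. Given $\mu$, set
\[
f(t,x,a)=L(x,a)+F(x,\mu(t)).
\]
Under {\bf(H5)}, $D_pH$ is Lipschitz on $\RR^d\times B(0,R)$ for every $R$. In addition, for $a$ in a fixed ball and all $x,z,b\in\RR^d$,
\begin{equation}\label{taylor}
f(t,x+z,a-b)\leq f(t,x,a)+\la D_xf(t,x,a),z\ra-\la D_aL(x,a),b\ra+C(|z|^2+|b|^2).
\end{equation}
This follows from Taylor's formula if $|b|\leq1$, and from the quadratic growth of $L$ otherwise.

\subsection{Optimal trajectories and the mean field games system}
For $\gamma\in H^1(0,T;\RR^d)$, let
\[
J[\mu](\gamma)=\int_0^Tf(t,\gamma,-\dot\gamma)\,\dd t+G(\gamma(T),\mu(T)).
\]
Let $v[\mu](t,x)$ be the infimum of the analogous cost on $[t,T]$ over the paths starting from $x$. We recall the following facts from~\cite[Proposition~2.1 and Remark~2.2]{CSZ}. Optimal trajectories exist, and their speed is bounded by a constant $C_{\rm b}$ independent of $(\mu,t,x)$. The function $v[\mu]$ is bounded, Lipschitz in $x$, and semiconcave in $x$, uniformly in $(\mu,t)$. It is the unique viscosity solution to the HJB equation with data $F(\cdot,\mu(t))$ and $G(\cdot,\mu(T))$, also when the supremum defining $H$ is restricted to $|a|\leq C_{\rm b}$. By dynamic programming, $v[\mu]$ is Lipschitz in $t$ as well.

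The next lemma is proved in the appendix.

\begin{lemma}\label{l:convex}
Let $\phi\colon\RR^d\to\RR$ be $K$-Lipschitz and $K$-semiconcave. At its points of differentiability, set
\[
\omega_r(x)=\sup_{|z|\leq r}\big\{\phi(x)+\la D\phi(x),z\ra-\phi(x+z)\big\},\qquad\Lambda(x)=\sup_{r>0}\frac{\omega_r(x)}{r^2}.
\]
For every $R>0$ there exists $C'=C'(d,K,R)$ such that, for $r\in]0,1]$ and $s>0$,
\[
\int_{B(0,R)}\omega_r\,\dd x\leq C'r^2,\qquad\mathcal L^d\big(\{x\in B(0,R)\,|\,\Lambda(x)>s\}\big)\leq\frac{C'}s.
\]
\end{lemma}

\begin{proposition}\label{pr:flow}
Let $v=v[\mu]$. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item For almost every $x$, there is a unique optimal trajectory $\gamma_x$ starting from $(0,x)$. There exist $K_x>0$ and a Lipschitz curve $p_x$ such that $\dot\gamma_x=-D_pH(\gamma_x,p_x)$, $-\dot p_x\in D_x^+f(t,\gamma_x,-\dot\gamma_x)$ a.e., and, for all $t$ and $z$,
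\begin{equation}\label{tube}
|v(t,\gamma_x(t)+z)-v(t,\gamma_x(t))-\la p_x(t),z\ra|\leq K_x|z|^2.
\end{equation}
\item Let $m[\mu](t)$ be the image of $m_0^*$ under $x\mapsto\gamma_x(t)$. For any Borel selection $D_xv$ of $D_x^+v$, the curve $m[\mu]$ is the unique distributional solution in $C([0,T];\Pone)$ to
\[
\partial_tm-{\rm div}(D_pH(x,D_xv)m)=0,\qquad m(0)=m_0^*.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Apply Lemma~\ref{l:convex} to $v(0,\cdot)$ and take $x$ with $\Lambda(x)<\infty$. Let $\gamma$ be optimal and set $\alpha=-\dot\gamma$. Choose a measurable $q(t)\in D_x^+f(t,\gamma(t),\alpha(t))$ and let $p(t)=D_xv(0,x)-\int_0^tq$. Dynamic programming gives
\[
v(0,x+z)\leq\int_0^tf(s,\gamma+z,\alpha)\,\dd s+v(t,\gamma(t)+z),
\]
with equality for $z=0$. Hence
\[
v(t,\gamma(t)+z)-v(t,\gamma(t))\geq\la p(t),z\ra-(\Lambda(x)+C)|z|^2.
\]
Since $v(t,\cdot)$ is semiconcave, its only supergradient at $\gamma(t)$ is $p(t)$, and~\eqref{tube} holds.

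Let $t<T$ be a Lebesgue point of $\alpha$. Comparing $\alpha$ with a constant control $a$ on $[t,t+h]$, using~\eqref{tube} at time $t+h$, and letting $h\to0$, we get
\[
L(\gamma(t),\alpha(t))-L(\gamma(t),a)\leq\la p(t),\alpha(t)-a\ra.
\]
Thus $\alpha=D_pH(\gamma,p)$, and every optimal trajectory from $x$ solves the inclusion $\dot y\in-D_pH(y,D_x^+v(t,y))$. By~\eqref{pinch} and~\eqref{tube}, after enlarging $K_x$, the elements of $D_x^+v(t,y)$ are within $7K_x|y-\gamma(t)|$ of $p(t)$. By Gronwall's lemma, $\gamma$ is the only solution to the inclusion starting from $x$.

(ii): Uniform limits of optimal trajectories are optimal. So $x\mapsto\gamma_x$ is continuous on the set considered in (i), and $m[\mu]$ is well defined. It is a solution by (i). By the superposition principle~\cite[Theorem~8.2.1]{AGS}, any solution is the curve of time marginals of a probability measure on integral curves of the field. The uniqueness for the inclusion shows that it equals $m[\mu]$.
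\end{proof}

Accordingly, $(v^*,m^*)$ solves~\eqref{MFG} if $v^*=v[m^*]$ and $m^*=m[m^*]$.

\begin{proposition}\label{pr:uniq}
Under {\bf(H4)}, system~\eqref{MFG} has at most one solution.
\end{proposition}

\begin{proof}
Let $m_1$, $m_2$ be two solutions, with trajectories $\gamma^1_x$, $\gamma_x^2$. By {\bf(H4)},
\[
\int\Big(\big[J[m_1](\gamma_x^2)-J[m_1](\gamma_x^1)\big]+\big[J[m_2](\gamma_x^1)-J[m_2](\gamma_x^2)\big]\Big)\dd m_0^*(x)\leq0.
\]
Both brackets are nonnegative, so $\gamma_x^2$ is optimal for $J[m_1]$ for $m_0^*$-a.e.\ $x$. Proposition~\ref{pr:flow}(i) gives $\gamma_x^2=\gamma_x^1$.
\end{proof}

The cost is not convex, and it may have several minimizers from some initial points. Nevertheless, it grows quadratically on average.

\begin{proposition}\label{pr:growth}
Assume {\bf(H5)}. Let $(y_x)$ be a measurable family of paths with $y_x(0)=x$ and $|\dot y_x|\leq C_{\rm b}$. Then
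\[
\Big(\int\|\dot y_x-\dot\gamma_x\|_{L^1}\,\dd m_0^*(x)\Big)^2\leq C\int\big(J[\mu](y_x)-v[\mu](0,x)\big)\,\dd m_0^*(x).
\]
\end{proposition}

\begin{proof}
Fix $x$ as in Proposition~\ref{pr:flow}(i). Write $y=y_x$, $J=J[\mu]$, and $\delta(x)=J(y)-v[\mu](0,x)$, and set
\[
\pi(t)=\int_t^TD_xf(s,y,-\dot y)\,\dd s+D_xG(y(T),\mu(T)),\qquad\varrho=\pi-D_aL(y,-\dot y).
\]
Let $r\in]0,1]$, and let $\zeta\in H^1$ satisfy $|\zeta(0)|\leq r$ and $\|\dot\zeta\|_{L^2}\leq r$. By~\eqref{taylor} and an integration by parts,
\[
v[\mu](0,x+\zeta(0))\leq J(y+\zeta)\leq J(y)+\la\pi(0),\zeta(0)\ra+\int_0^T\la\varrho,\dot\zeta\ra\,\dd t+Cr^2.
\]
The left-hand side is at least $v[\mu](0,x)+\la p_x(0),\zeta(0)\ra-\omega_r(x)$, where $\omega_r$ is associated with $v[\mu](0,\cdot)$. Optimizing in $\zeta$ yields
\begin{equation}\label{resid}
|\pi(0)-p_x(0)|+\|\varrho\|_{L^2}\leq\frac{\delta(x)+\omega_r(x)}r+Cr.
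\end{equation}
Since $\dot y=-D_pH(y,\pi-\varrho)$ and $\dot\pi=-D_xf(t,y,-\dot y)$, we have
\[
|\dot y-\dot\gamma_x|+|\dot\pi-\dot p_x|\leq C\big(|y-\gamma_x|+|\pi-p_x|+|\varrho|\big).
\]
By Gronwall's lemma, $\|\dot y-\dot\gamma_x\|_{L^1}$ is at most $C$ times the left-hand side of~\eqref{resid}. Set $\bar\delta=\int\delta\,\dd m_0^*\leq C$. Lemma~\ref{l:convex} gives $\int\|\dot y_x-\dot\gamma_x\|_{L^1}\dd m_0^*\leq C(\bar\delta/r+r)$, and we conclude by optimizing in $r$.
\end{proof}

\section{The semi-Lagrangian scheme for the HJB equation}\label{s:hjb}

Let $\Delta=(\Dt,\Dx,\eps)\in]0,1]^3$, with $N=T/\Dt$ an integer. Set $t_k=k\Dt$, $f_k=f(t_k,\cdot,\cdot)$, and $x_i=i\Dx$ for $i\in\ZZ^d$. The size of the numerical viscosity is
\[
\nu=\min\{\Dx,(\Dx)^2/\Dt\},\qquad\text{so that}\quad(\Dx)^2\leq\nu\leq\Dx.
\]
Let $\beta_i^1(z)=\prod_{l=1}^d\max\{0,1-|z_l/\Dx-i_l|\}$ and $I^1[\phi]=\sum_i\phi(x_i)\beta_i^1$. The operator $I^1$ preserves affine functions. On each cube of the grid, it increases Lipschitz constants by a factor of at most $\sqrt d$. A computation in each coordinate gives
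\begin{equation}\label{weights}
\begin{gathered}
\sum_i\beta_i^1(y)x_i=y,\qquad\sum_i\beta_i^1(y)|x_i|\leq\sqrt d\,|y|,\\
\sum_i\beta_i^1(y)|x_i-y|^2\leq d\,\Dx\min\{\Dx,|y|\}.
\end{gathered}
\end{equation}

Set $V_N=G(\cdot,\mu(T))$ and, for $k<N$ and {\it every} $x\in\RR^d$,
\begin{equation}\label{SL}
V_k(x)=\min_{|a|\leq C_{\rm b}}\Big\{\Dt f_k(x,a)+\sum_i\beta_i^1(-\Dt\,a)V_{k+1}(x+x_i)\Big\}.
\end{equation}
At a grid point the sum equals $I^1[V_{k+1}](x-\Dt\,a)$. Thus the restriction of $V_k$ to the grid is the semi-Lagrangian solution of~\cite{CSZ}. The values off the grid are used only in the analysis. Fix a nonnegative Schwartz function $\rho$ with integral one, let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, and define
\[
v^\Delta[\mu](t,\cdot)=v_k^\Delta:=\rho_\eps*I^1[V_k]\quad\text{for }t\in[t_k,t_{k+1}[\,\cap\,[0,T].
\]

\begin{proposition}\label{pr:SL}
The following hold:
\begin{enumerate}[{\rm(i)}]
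\item $V_k$ is bounded by $C$, $C$-Lipschitz, and $C$-semiconcave. Moreover, $|V_{k+1}-V_k|\leq C\Dt$, $|Dv_k^\Delta|\leq C$, and $|v_k^\Delta-V_k|\leq C(\Dx+\eps)$.
\item If $\mu_n\to\mu$ and $\Delta_n\to0$, then $v^{\Delta_n}[\mu_n]\to v[\mu]$ locally uniformly in $[0,T]\times\RR^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): The weights in~\eqref{SL} do not depend on $x$. Translations, convex combinations, and infima preserve bounds, Lipschitz constants, and semiconcavity constants. Each step therefore increases these constants by at most $C\Dt$. The remaining bounds follow from the Lipschitz estimate and~\eqref{weights}.

(ii): By (i), every subsequence has a locally uniform limit point, which is bounded, Lipschitz, and equal to $G(\cdot,\mu(T))$ at time $T$. The scheme~\eqref{SL} is monotone and commutes with the addition of constants. By~\eqref{weights}, for $\varphi\in C_b^2(\RR^d)$ and $|a|\leq C_{\rm b}$,
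\[
\Big|\sum_i\beta_i^1(-\Dt\,a)\varphi(x+x_i)-\varphi(x-\Dt\,a)\Big|\leq C\|D^2\varphi\|_\infty\,\nu\Dt.
\]
Since $\nu\leq\Dx$, the scheme is consistent for any ratio between the steps (cf.~\cite{FF}). By the Barles-Souganidis argument~\cite{BS}, every limit point is a viscosity solution, hence equal to $v[\mu]$.
\end{proof}

For the error estimates, we compare $V_k$ with the time-discrete value function, defined by $W_N=G(\cdot,\mu(T))$ and
\begin{equation}\label{W}
W_k(x)=W_k[\mu](x)=\min_{a\in\RR^d}\big\{\Dt f_k(x,a)+W_{k+1}(x-\Dt\,a)\big\}.
\end{equation}
Comparison with the zero control shows that optimal controls satisfy $\Dt\sum_j|a_j|^2\leq C$. Translating optimal paths and using {\bf(H1)}-{\bf(H2)}, we see that $W_k$ is $C$-Lipschitz and $C$-semiconcave. A minimizer in~\eqref{W} then satisfies $L(x,a)\leq L(x,0)+C|a|$, so that $|a|\leq C_0$. None of these constants involves $C_{\rm b}$. {\it Whenever {\bf(H5)} is assumed, we take $C_{\rm b}\geq C_0$.}

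Set $\ell(s)=1+\log(1+T/s)$. The next result is a discrete relative of the $\nu\log(1/\nu)$ vanishing viscosity estimate of~\cite{CD}.

\begin{proposition}\label{pr:VW}
Assume {\bf(H5)}. Then $V_k\leq W_k+C\nu$. Conversely, for all $k$, $x$, and $s\in[\Dt,T+1]$, there exists a random vector $\zeta$ such that
\[
\EE\zeta=0,\qquad\EE|\zeta|^2\leq C\nu s,\qquad\EE W_k(x+\zeta)\leq V_k(x)+C\nu\ell(s).
\]
In particular, $|V_k-W_k|\leq C\sqrt\nu$.
\end{proposition}

\begin{proof}
Use a minimizer of~\eqref{W} in~\eqref{SL}. By~\eqref{weights} and the semiconcavity of $W_{k+1}$, we get $\sup(V_k-W_k)\leq\sup(V_{k+1}-W_{k+1})+C\nu\Dt$. This proves the first assertion.

Let $Z_k=x$. Given $Z_j$, let $\alpha_j$ be a minimizer for $V_j(Z_j)$, and let $Z_{j+1}=Z_j+x_i$ with probability $\beta_i^1(-\Dt\,\alpha_j)$. Then
\[
V_k(x)=\EE\Big[\Dt\sum_{j=k}^{N-1}f_j(Z_j,\alpha_j)+G(Z_N,\mu(T))\Big].
\]
By~\eqref{weights}, the vectors $\theta_j=Z_{j+1}-Z_j+\Dt\,\alpha_j$ are martingale differences with $\EE|\theta_j|^2\leq C\nu\Dt$. Set
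\[
r_j=s+t_j-t_k,\qquad S_j=\sum_{l=j}^{N-1}\frac{\theta_l}{r_{l+1}},\qquad Y_j=Z_j+r_jS_j.
\]
Then $Y_{j+1}=Y_j-\Dt(\alpha_j-S_j)$ and $Y_N=Z_N$. Hence, for every outcome,
\[
W_k(x+sS_k)\leq\Dt\sum_{j=k}^{N-1}f_j(Z_j+r_jS_j,\alpha_j-S_j)+G(Z_N,\mu(T)).
\]
Apply~\eqref{taylor} and take expectations. The linear terms vanish because $\EE[S_j\,|\,Z_k,\dots,Z_j]=0$. Since $\EE|S_j|^2\leq C\nu/r_j$, the quadratic terms contribute at most $C\nu\sum_j\Dt/r_j\leq C\nu\ell(s)$. Thus $\zeta=sS_k$ has the required properties. The last assertion follows by taking $s=1$.
\end{proof}

\section{Lagrange-Galerkin schemes for the continuity equation}\label{s:lg}

\subsection{The two approximations}
Let $E_i=\{x\,|\,|x-x_i|_\infty\leq\Dx/2\}$ and
\[
\sa_k(x)=D_pH(x,Dv_k^\Delta(x)),\qquad\mathsf\Phi_k(x)=x-\Dt\,\sa_k(x).
\]
By Proposition~\ref{pr:SL}(i), $|\sa_k|\leq C_{\rm bf}$ for a constant independent of $(\mu,\Delta)$. Both schemes have the form
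\begin{equation}\label{rec}
m_{0,i}=\frac{m_0^*(E_i)}{(\Dx)^d},\qquad m_{k+1,i}=\sum_jm_{k,j}P_k(j,i).
\end{equation}
The exactly integrated scheme and the area-weighted scheme are given, respectively, by
\begin{align}
P_k(j,i)&=\frac1{(\Dx)^d}\int_{E_j}\chi_{k,i}(x)\,\dd x,\tag{LG}\label{LG}\\
P_k(j,i)&=\beta_i^1(\mathsf\Phi_k(x_j)).\tag{AW}\label{AW}
\end{align}
Here $\chi_{k,i}\geq0$ are any measurable functions such that, almost everywhere, $\sum_i\chi_{k,i}=1$ and $\chi_{k,i}=0$ outside $\mathsf\Phi_k^{-1}(E_i)$. If the faces of the cells have negligible preimages, as in the regime~\eqref{old}, then $\chi_{k,i}=\mathbb I_{E_i}\circ\mathsf\Phi_k$ and~\eqref{LG} is the scheme of~\cite{CSZ}. Otherwise, these functions only decide how the mass sent onto a face is shared. The scheme~\eqref{AW} is that of~\cite{CS}, see~\cite[Remark~6.1]{CSZ}.

We denote by $\sm^\Delta[\mu]$ any curve of densities obtained from either scheme. It equals $m_{k,i}$ on $E_i$ at time $t_k$ and is affine in time on each $[t_k,t_{k+1}]$.

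\begin{lemma}\label{l:chain}
There exist a filtration $(\mathcal F_k)$, an $\mathcal F_0$-measurable random variable $\sx$ with law $m_0^*$, and an adapted process $(X_k)$ on the grid such that $\PP(X_k=x_i)=(\Dx)^dm_{k,i}$, $\EE|X_{k+1}-X_k|\leq C\Dt$, and
\[
X_k=\sx-\Dt\sum_{j<k}B_j+M_k.
\]
Here $(M_k)$ is a martingale with $|M_0|\leq C\Dx$, and
\begin{gather}
\EE\big[|M_{k+1}-M_k|^2\,\big|\,\mathcal F_k\big]\leq C\nu\Dt,\label{var}\\
|B_k-\sa_k(X_k)|\leq C\,o_k,\quad\text{where }o_k=\sup_{|y-X_k|_\infty\leq\Dx/2}|\sa_k(y)-\sa_k(X_k)|.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_0$ be the center of the cell containing $\sx$, and let $M_0=X_0-\sx$. Given $X_k=x_j$, draw $\Theta$ uniformly in $E_j$. Set $\Theta'=\Theta$ for~\eqref{LG} and $\Theta'=x_j$ for~\eqref{AW}. Let $X_{k+1}$ be the center of a cell containing $\Theta-\Dt\,\sa_k(\Theta')$. For~\eqref{LG}, the cell $E_i$ is chosen with probability $\chi_{k,i}(\Theta)$.

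For a constant vector $c$, the point $\Theta-\Dt\,c$ lies in $E_i$ with probability $\beta_i^1(x_j-\Dt\,c)$. So the transition probabilities are the required ones in both cases. By~\eqref{weights}, it also follows that the node nearest to $\Theta-\Dt\,c$ has mean $x_j-\Dt\,c$.

Suppose that $c^-\leq\sa_k\leq c^+$ on $E_j$, coordinatewise. Rounding is monotone, so $X_{k+1}$ lies almost surely between the nodes nearest to $\Theta-\Dt\,c^+$ and to $\Theta-\Dt\,c^-$. Taking the best $c^\pm$ gives
\[
\big|\EE[X_{k+1}-X_k\,|\,\mathcal F_k]+\Dt\,\sa_k(X_k)\big|\leq C\Dt\,o_k.
\]
If instead $c^\pm=\pm C_{\rm bf}(1,\dots,1)$, then $X_k$ also lies between these two nodes. This gives $\EE[|X_{k+1}-X_k|\,|\,\mathcal F_k]\leq C\Dt$.

Consequently, $\mathsf r=X_{k+1}-X_k+\Dt\,\sa_k(\Theta')$ satisfies
\[
|\mathsf r|_\infty\leq\Dx,\qquad\EE[|\mathsf r|\,|\,\mathcal F_k]\leq C\Dt,\qquad|\EE[\mathsf r\,|\,\mathcal F_k]|\leq C\Dt\,o_k.
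\]
Set $M_{k+1}-M_k=\mathsf r-\EE[\mathsf r\,|\,\mathcal F_k]$ and $B_k=\sa_k(\Theta')-\EE[\mathsf r\,|\,\mathcal F_k]/\Dt$. The result follows, since $\Dx\min\{\Dx,\Dt\}=\nu\Dt$.
\end{proof}

In particular, $|B_k|\leq C$ and, by Doob's inequality, $\EE[\max_k|M_k|^2\,|\,\sx]\leq C\nu$. Also, $\sm^\Delta[\mu](t_k)$ is the law of the sum of $X_k$ and an independent uniform variable on $E_0$. Hence the curves $\sm^\Delta[\mu]$ are $C$-Lipschitz for $d_1$. Their first moments are uniformly integrable, because $|X_k|\leq|\sx|+C+|M_k|$. By the Arzel\`a-Ascoli theorem,
\begin{equation}\label{compact}
\text{the set of all curves }\sm^\Delta[\mu]\text{ is relatively compact in }C([0,T];\Pone).
\end{equation}

\subsection{Convergence}

\begin{proposition}\label{pr:conv}
If $\mu_n\to\mu$ and $\Delta_n\to0$, then $\sm^{\Delta_n}[\mu_n]\to m[\mu]$ in $C([0,T];\Pone)$.
\end{proposition}

\begin{proof}
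We omit the index $n$ from the discrete objects. Fix $x$ as in Proposition~\ref{pr:flow}(i), and write $\gamma=\gamma_x$ and $p=p_x$. The constants $C_x$ below depend on $x$. The terms $o(1)$ may also depend on $x$, but they are deterministic and uniform in $k$ and in the space variable.

By~\eqref{tube} and Proposition~\ref{pr:SL}, the semiconcave function
\[
\phi_k(z)=V_k(\gamma(t_k)+z)-v[\mu](t_k,\gamma(t_k))-\la p(t_k),z\ra
\]
satisfies $|\phi_k(z)|\leq K_x|z|^2+o(1)$ for $|z|\leq4$. By~\eqref{pinch}, $|D\phi_k(z)|\leq C_x|z|+o(1)$ a.e.\ in the unit ball. This bound extends to $\RR^d$ because $\phi_k$ is $C$-Lipschitz. Interpolating and mollifying, we obtain
\[
|Dv_k^\Delta(y)-p(t_k)|\leq C_x|y-\gamma(t_k)|+o(1)\quad\text{for all }y\in\RR^d.
\]
Since $D_pH$ is locally Lipschitz and $\sa_k$ is bounded, $|\sa_k(y)+\dot\gamma(t_k)|$ satisfies a bound of the same form. By~\eqref{osc},
\[
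|B_k+\dot\gamma(t_k)|\leq C_x|X_k-\gamma(t_k)|+o(1).
\]
As $\dot\gamma$ is continuous, the discrete Gronwall lemma yields
\[
\EE\Big[\max_k|X_k-\gamma_x(t_k)|\,\Big|\,\sx=x\Big]\leq C_x\sqrt\nu+o(1)\longrightarrow0.
\]
The left-hand side is bounded independently of $x$ and $n$. We integrate with respect to $m_0^*$ and conclude by dominated convergence and the Lipschitz continuity in time of both curves.
\end{proof}

\subsection{The error along trajectories}
In this subsection we assume {\bf(H5)}. Let $(y_k(x))_{k=0}^N$ be an optimal path for $W_0(x)$, chosen measurably in $x$. Our aim is the following estimate.

\begin{proposition}\label{pr:rate}
For every $\lambda\in]0,1/4]$ there exist $\kappa,C_\lambda>0$, independent of $(\mu,\Delta)$, such that, if $\Dx\leq\kappa\eps$,
\[
\EE\max_k|X_k-y_k(\sx)|\leq C_\lambda\big(\Dt+\sqrt\nu+\eps^{1-\lambda}\big).
\]
For arbitrary $\Delta$, the left-hand side is at most $C(\Dt+\Dx+\eps)^\vartheta$, where $\vartheta\in]0,1/2]$ is independent of $(\mu,\Delta)$.
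\end{proposition}

Let $\Lambda$ be associated with $W_0$ by Lemma~\ref{l:convex}, and set $\tau(x)=\min\{1,c_L/(2\Lambda(x))\}$. Then
\begin{equation}\label{tail}
\PP(\tau(\sx)<r)\leq Cr\quad\text{for all }r>0.
\end{equation}
Until the last step of the proof the argument is deterministic. We fix an outcome such that $x=\sx$ lies in the support of $m_0^*$ and $\tau=\tau(x)\geq\Dt$. Set
\[
s_k=t_k+\tau,\qquad\text{so that}\quad s_{k+1}\leq2s_k.
\]

We first move to coordinates centered on the optimal path. Let $a_k=(y_k-y_{k+1})/\Dt$ and
\[
p_k=\Dt\sum_{j=k}^{N-1}D_xf_j(y_j,a_j)+D_xG(y_N,\mu(T)).
\]
The first order optimality conditions read $D_aL(y_k,a_k)=p_{k+1}$. In particular, $|y_k-x|+|a_k-a_0|\leq Ct_k$. Define
\begin{align*}
w_k(z)&=W_k(y_k+z)-W_k(y_k)-\la p_k,z\ra,\\
\widetilde V_k(z)&=V_k(y_k+z)-W_k(y_k)-\la p_k,z\ra,\\
g_k(z,b)&=f_k(y_k+z,a_k-b)-f_k(y_k,a_k)-\la D_xf_k(y_k,a_k),z\ra+\la p_{k+1},b\ra.
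\end{align*}
Then~\eqref{W} becomes
\begin{equation}\label{dpp}
w_k(z)=\min_b\{\Dt\,g_k(z,b)+w_{k+1}(z+\Dt\,b)\}.
\end{equation}
Translating the optimal path shows that $w_k(z)\leq C|z|^2$. Let $A=D^2_{aa}L(x,a_0)$ and $\|\xi\|^2=\la A\xi,\xi\ra$. The choice of $\tau$ gives $w_0(z)\geq-\|z\|^2/(2\tau)$. Using the constant control $b=\xi$ in~\eqref{dpp}, starting from $\tau\xi$, we obtain
\begin{equation}\label{lower}
w_k(s_k\xi)\geq-\frac\tau2\|\xi\|^2-\Dt\sum_{j<k}g_j(s_j\xi,\xi)\quad\text{for all }\xi\in\RR^d.
\end{equation}
By~\eqref{taylor} and~\eqref{pinch}, it follows that
\begin{equation}\label{wbound}
|w_k(z)|\leq C|z|^2/s_k,\qquad|q|\leq C|z|/s_k\quad\text{for all }q\in D^+w_k(z).
\end{equation}

The deviation of the chain from the optimal path is described by
\[
z_k=X_k-M_k-y_k,\qquad\xi_k=z_k/s_k,\qquad b_k=a_k-B_k.
\]
We have $z_0=0$ and $z_{k+1}=z_k+\Dt\,b_k$. Hence $|z_k|\leq C$ and
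\begin{equation}\label{xi}
s_{k+1}(\xi_{k+1}-\xi_k)=\Dt(b_k-\xi_k).
\end{equation}
All sources of error are collected in the number
\begin{equation}\label{e}
e=\Dt+\sqrt{\frac{\nu\ell(\tau)}\tau}+\frac{\Dx+\eps}\tau+\max_k\frac{|M_k|}{s_k}.
\end{equation}

\begin{lemma}\label{l:crude}
Set $\Gamma_k(z)=|z|/s_k+e$. For all $z\in\RR^d$ and $q\in D^+\widetilde V_k(z)$,
\begin{gather}
|\widetilde V_k(z)-w_k(z)|\leq Cs_ke\,\Gamma_k(z),\qquad|q|\leq C\Gamma_k(z),\label{c1}\\
|Dv_k^\Delta(y_k+z)-p_k|+\eps|D^2v_k^\Delta(y_k+z)|\leq C\Gamma_k(z),\label{c2}\\
|Dv_k^\Delta(y_k+z)-p_k-(\rho_\eps*D\widetilde V_k)(z)|\leq C\frac\Dx\eps\Gamma_k(z).\label{c3}
\end{gather}
Moreover, $|b_k|+|a_k-\sa_k(X_k)|\leq C(|\xi_k|+e)$, and
\begin{equation}\label{gron}
|\xi_n|+e\leq(s_n/s_l)^C(|\xi_l|+e)\quad\text{for all }l\leq n\leq N.
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:VW} with $s=s_k$. Since $\EE\zeta=0$,
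\[
\EE w_k(z+\zeta)-C\nu\ell(\tau)\leq\widetilde V_k(z)\leq w_k(z)+C\nu.
\]
By~\eqref{wbound}, $\EE|w_k(z+\zeta)-w_k(z)|\leq C(|z|\sqrt{\nu/s_k}+\nu)$. As $\nu\ell(\tau)\leq s_ke^2$, the first bound in~\eqref{c1} follows. It implies $|\widetilde V_k(z)|\leq C(|z|^2+s_k^2e^2)/s_k$, and~\eqref{pinch} gives the second one.

Since $\Dx\leq s_ke$, the properties of $I^1$ now give, for a.e.\ $z$,
\[
|DI^1[V_k](y_k+z)-p_k|\leq C\Gamma_k(z),\qquad|(I^1[V_k]-V_k)(y_k+z)|\leq C\Dx\,\Gamma_k(z).
\]
Since $\eps\leq s_ke$, we also have $\Gamma_k(z-\eps\eta)\leq(1+|\eta|)\Gamma_k(z)$. Convolving the first function with $\rho_\eps$ and $D\rho_\eps$ proves~\eqref{c2}. Convolving the second one with $D\rho_\eps$ proves~\eqref{c3}.

A point $y$ in the cell of $X_k$ satisfies $|y-y_k|\leq Cs_k(|\xi_k|+e)$. Recall that $a_k=D_pH(y_k,p_{k+1})$ and $|p_{k+1}-p_k|\leq Ce$. So~\eqref{c2} yields $|\sa_k(y)-a_k|\leq C(|\xi_k|+e)$, and~\eqref{osc} gives the bound on $b_k$. By~\eqref{xi},
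\[
|\xi_{k+1}|+e\leq(1+C\Dt/s_{k+1})(|\xi_k|+e),
\]
which implies~\eqref{gron}.
\end{proof}

Estimate~\eqref{gron} amplifies the error $e$ by $\tau^{-C}$. In view of~\eqref{tail} and~\eqref{e}, we need an exponent smaller than $1/2$. To obtain it, we introduce
\[
U_k(\xi)=\frac{w_k(s_k\xi)}{s_k}+\frac12\|\xi\|^2.
\]
The next lemma says that, up to small errors, $U_k$ is nonnegative and nonincreasing in $k$, and~\eqref{xi} is a gradient descent step for $U_k$.

\begin{lemma}\label{l:U}
Let $\kappa\in]0,1[$ and $\Dx\leq\kappa\eps$. There exists $\sigma\in]0,\kappa]$, depending only on $\kappa$ and the data, with the following property. If $s_k\leq\sigma$, $e/\kappa\leq R\leq\sigma$, and $|\xi|\leq R$, then, with $C$ independent of $\kappa$:
\begin{enumerate}[{\rm(i)}]
\item $-C\kappa R^2\leq U_k(\xi)\leq\frac12\|\xi\|^2+C\kappa R^2$.
\item If $k<N$, then $U_{k+1}(\xi)\leq U_k(\xi)+C\kappa R^2\Dt/s_{k+1}$.
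\item If $k<N$ and $|\xi_k|\leq R$, then
\[
U_k(\xi)\leq U_k(\xi_k)-\la A(b_k-\xi_k),\xi-\xi_k\ra+\tfrac12\|\xi-\xi_k\|^2+C\kappa R^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $|y_j-x|+|a_j-a_0|\leq Cs_j$ and that $D^2_{aa}L$ is uniformly continuous on compact sets. Hence, for $\sigma$ small enough, $j\leq k$, $|z|\leq Cs_jR$, and $|b|\leq CR$, we have
\begin{equation}\label{frozen}
g_j(z,b)=\tfrac12\|b\|^2+O(\kappa R^2),\qquad D_bg_j(z,b)=Ab+O(\kappa R).
\end{equation}

(i): The upper bound follows from $w_k(z)\leq C|z|^2$ and $s_k\leq\kappa$. The lower bound follows from~\eqref{lower} and~\eqref{frozen}. It holds for $|\xi|\leq CR$ as well.

(ii): Let $z=s_k\xi$ and let $b$ be a minimizer in~\eqref{dpp}, so that $|a_k-b|\leq C_0$. By minimality, the semiconcave function $w_{k+1}$ is touched from below at $z+\Dt\,b$ by a $C^1$ function. It is therefore differentiable there, with gradient $q=-D_bg_k(z,b)$. By~\eqref{dpp},
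\[
q':=q+\Dt\,D_zg_k(z,b)\in D^+w_k(z),
\]
and so $|q'|\leq CR$ by~\eqref{wbound}. On the other hand, $|q|\geq c_L|b|-C|z|$ and $|q'-q|\leq C\Dt(|z|+|b|)$. Since $\Dt\leq\sigma$, we get $|b|\leq CR$ for $\sigma$ small. By~\eqref{frozen}, both $q$ and $q'$ equal $-Ab+O(\kappa R)$.

The semiconcavity of $w_{k+1}$ gives
\begin{align*}
w_{k+1}(s_{k+1}\xi)&\leq w_k(z)-\Dt\,g_k(z,b)+\Dt\la q,\xi-b\ra+C(\Dt)^2R^2\\
&\leq w_k(z)+\Dt\big(\tfrac12\|b\|^2-\la Ab,\xi\ra+C\kappa R^2\big).
\end{align*}
The lower bound in (i) at the point $b$ and the semiconcavity of $w_k$ give
\[
-\tfrac12\|b\|^2-C\kappa R^2\leq\frac{w_k(s_kb)}{s_k}\leq\frac{w_k(z)}{s_k}-\la Ab,b-\xi\ra+C\kappa R^2.
\]
That is, $\frac12\|b\|^2-\la Ab,\xi\ra\leq w_k(z)/s_k+C\kappa R^2$. Therefore
\[
w_{k+1}(s_{k+1}\xi)\leq\frac{s_{k+1}}{s_k}w_k(z)+C\kappa R^2\Dt,
\]
which is (ii).

(iii): For $\eta\in\RR^d$, let $z'=z_k+M_k-\eps\eta$, so that $|z'-z_k|\leq s_ke(1+|\eta|)$. We use the semiconcavity of $\widetilde V_k$ at $z'$, and then the gradient bound in~\eqref{c1} on the segment from $z'$ to $z_k$. For a.e.\ $\eta$, this gives
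\[
\widetilde V_k(s_k\xi)\leq\widetilde V_k(z_k)+s_k\la D\widetilde V_k(z'),\xi-\xi_k\ra+Cs_k(eR+s_kR^2)(1+|\eta|)^2.
\]
Integrate against $\rho(\eta)$ and replace $\widetilde V_k$ by $w_k$ using~\eqref{c1}. With $\bar q=(\rho_\eps*D\widetilde V_k)(X_k-y_k)$, we obtain
\begin{equation}\label{super}
\frac{w_k(s_k\xi)}{s_k}\leq\frac{w_k(s_k\xi_k)}{s_k}+\la\bar q,\xi-\xi_k\ra+C\kappa R^2.
\end{equation}

It remains to identify $\bar q$. Let $b'=a_k-\sa_k(X_k)$, which is $O(R)$ by Lemma~\ref{l:crude}. The definition of $\sa_k$ and~\eqref{c3} yield
\[
D_bg_k(X_k-y_k,b')=p_{k+1}-Dv_k^\Delta(X_k)=-\bar q+O(\kappa R).
\]
By~\eqref{osc} and~\eqref{c2}, $|b_k-b'|\leq C\Dx(1+R/\eps)\leq C\kappa R$. Hence~\eqref{frozen} gives $\bar q=-Ab_k+O(\kappa R)$. We conclude by adding to~\eqref{super} the identity
\[
\tfrac12\|\xi\|^2=\tfrac12\|\xi_k\|^2+\la A\xi_k,\xi-\xi_k\ra+\tfrac12\|\xi-\xi_k\|^2.\qedhere
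\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rate}]
Let $\kappa\in]0,1[$ be a constant to be chosen in terms of $\lambda$, suppose that $\Dx\leq\kappa\eps$, and let $\sigma$ be given by Lemma~\ref{l:U}. In the first two steps we prove that
\begin{equation}\label{claim}
\max_k|z_k|\leq C_\lambda\,e\,\tau^{-\lambda}.
\end{equation}
Set $R_k=\kappa^{-1}e(s_k/\tau)^\lambda$. By~\eqref{gron}, there exists $C_1\geq1$, independent of $\kappa$, such that $|\xi_k|\leq R_k$ implies $|\xi_{k+1}|\leq C_1R_{k+1}$. If $C_1R_N>\sigma$, then~\eqref{claim} follows from $|z_k|\leq C$. So we suppose that $C_1R_N\leq\sigma$, and we show by induction that
\begin{equation}\label{ind}
|\xi_n|\leq R_n\quad\text{whenever }s_n\leq\sigma.
\end{equation}
This is clear for $n=0$. Let $n\geq1$ satisfy $s_n\leq\sigma$, and assume~\eqref{ind} for all smaller indices.

\smallskip
{\it Step 1: an energy inequality.} Write $u_k=U_k(\xi_k)$. For $k<j\leq n$, Lemma~\ref{l:U} applies with $R=C_1R_j$ and $\xi=\xi_j$. Its assertions (ii) and (iii) give
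\[
u_j-u_k\leq\Big[\tfrac12\|\xi_j-\xi_k\|^2-\la A(b_k-\xi_k),\xi_j-\xi_k\ra\Big]+C\kappa R_j^2\Big(1+\log\frac{s_j}{s_k}\Big).
\]
By~\eqref{xi}, $\Dt$ times the bracket equals
\[
\frac{s_{k+1}}2\|\xi_j-\xi_{k+1}\|^2-\frac{s_k}2\|\xi_j-\xi_k\|^2-\frac{s_{k+1}}2\|\xi_{k+1}-\xi_k\|^2.
\]
We drop the last term and sum over $k$. Since $\Dt\sum_{k<j}\log(s_j/s_k)\leq2s_j$, we get
\begin{equation}\label{evi}
\frac{s_l}2\|\xi_j-\xi_l\|^2\leq\Dt\sum_{k=l}^{j-1}(u_k-u_j)+C\kappa s_jR_j^2\quad\text{for all }l\leq j\leq n.
\end{equation}

\smallskip
{\it Step 2: closing the induction.} Let $\Sigma_j=\Dt\sum_{k<j}u_k$ and take $l=0$ in~\eqref{evi}. By Lemma~\ref{l:U}(i), the left-hand side is at least $\tau u_j-C\kappa\tau R_j^2$. Thus
\[
u_j\leq\frac{\Sigma_j}{s_j}+C\kappa R_j^2,\qquad\text{and hence}\qquad\frac{\Sigma_{j+1}}{s_{j+1}}\leq\frac{\Sigma_j}{s_j}+C\kappa R_j^2\frac{\Dt}{s_{j+1}}.
\]
Comparison with an integral gives $\sum_{k<j}R_k^2\Dt/s_{k+1}\leq R_j^2/(2\lambda)$. Therefore $u_j\leq C\kappa R_j^2/\lambda$ for all $j\leq n$. Also, $u_n\geq-C\kappa R_n^2$ by Lemma~\ref{l:U}(i).

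Let $l$ be the largest index with $s_l\leq s_n/2$, or $l=0$ if there is none. In both cases $s_l\geq s_n/4$ and $|\xi_l|\leq2^{-\lambda}R_n$. Now~\eqref{evi} with $j=n$ yields
\[
|\xi_n|\leq|\xi_l|+|\xi_n-\xi_l|\leq\big(2^{-\lambda}+C\sqrt{\kappa/\lambda}\big)R_n.
\]
Since $C$ does not depend on $\kappa$, we can fix $\kappa$ so that the last factor in parentheses is at most one. This proves~\eqref{ind}.

For the indices with $s_n>\sigma$, apply~\eqref{gron} from the last index $l$ with $s_l\leq\sigma$, or from $l=0$ if $\tau>\sigma$. In both cases $s_l\geq\sigma/2$ and $|\xi_l|\leq R_l$, so that $|\xi_n|\leq C_\lambda R_N$. This proves~\eqref{claim}.

\smallskip
{\it Step 3: taking expectations.} We apply Doob's inequality and~\eqref{var} on each block $2^i\tau\leq s_k<2^{i+1}\tau$. This gives
\[
\EE\Big[\max_k\frac{|M_k-M_0|}{s_k}\,\Big|\,\sx\Big]\leq C\sum_{i\geq0}\frac{\sqrt{2^i\tau\nu}}{2^i\tau}\leq C\sqrt{\frac\nu\tau}.
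\]
Consequently,
\begin{equation}\label{Ee}
\EE[e\,|\,\sx]\leq C\Big(\Dt+\sqrt{\nu\ell(\tau)/\tau}+(\Dx+\eps)/\tau\Big).
\end{equation}
The bound $|z_k|\leq C$ also holds on the event $\{\tau<\Dt\}$. Together with~\eqref{claim} and $\Dx\leq\eps$, it yields
\[
\EE\max_k|z_k|\leq C\,\PP(\tau<\Dt)+C_\lambda\EE\Big[\frac\Dt{\tau^\lambda}+\frac{\sqrt{\nu\ell(\tau)}}{\tau^{1/2+\lambda}}+\min\Big\{1,\frac\eps{\tau^{1+\lambda}}\Big\}\Big].
\]
By~\eqref{tail}, $\EE\tau^{-\beta}\leq C_\beta$ for $0<\beta<1$, and $\EE\min\{1,h\tau^{-\beta}\}\leq C_\beta h^{1/\beta}$ for $\beta>1$ and $h>0$. Since $\lambda\leq1/4$, the right-hand side above is at most $C_\lambda(\Dt+\sqrt\nu+\eps^{1/(1+\lambda)})$. The first assertion follows, because $X_k-y_k=z_k+M_k$ and $\EE\max_k|M_k|\leq C\sqrt\nu$.

For arbitrary $\Delta$, we use~\eqref{gron} with $l=0$ in place of~\eqref{claim}. With $h=\Dt+\sqrt\nu+\eps$, estimate~\eqref{Ee} gives
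\[
\EE\max_k|z_k|\leq C\Dt+C\,\EE\min\{1,h\tau^{-\beta}\}
\]
for some fixed $\beta>1$. The second assertion follows with $\vartheta=1/(2\beta)$.
\end{proof}

\section{The schemes for the mean field games system}\label{s:mfg}

Choose one of the schemes~\eqref{LG} and~\eqref{AW}. The discrete MFG problem is to find $\mu\in C([0,T];\Pone)$, together with admissible functions $\chi_{k,i}$ in the case of~\eqref{LG}, such that
\begin{equation}\label{MFGd}\tag{MFG$^\Delta$}
\mu=\sm^\Delta[\mu].
\end{equation}

\begin{theorem}\label{th:ex}
Assume {\bf(H1)}-{\bf(H3)}. For every $\Delta$ and for both schemes, \eqref{MFGd} has a solution.
\end{theorem}

\begin{proof}
Let $\mathcal K$ be the set of families $P=(P_k)_{k<N}$ of stochastic matrices on $\ZZ^d$ such that $P_k(j,i)=0$ when $|x_i-x_j|_\infty>C_{\rm bf}\Dt+\Dx$. It is convex, compact, and metrizable for the product topology. Through~\eqref{rec}, each $P$ defines a curve $\mu^P\in C([0,T];\Pone)$. Mass moves by a bounded distance, so $P\mapsto\mu^P$ is continuous by dominated convergence. Let $\mathcal T(P)\subset\mathcal K$ be the set of families produced by the scheme from $\mu^P$. It is nonempty and convex.

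We check that $\mathcal T$ has a closed graph. If $P^n\to P$, backward induction in~\eqref{SL} shows that the corresponding functions $V_k^n$ converge pointwise to $V_k$. By dominated convergence, $\mathsf\Phi_k^n\to\mathsf\Phi_k$ pointwise. This settles the case of~\eqref{AW}.

For~\eqref{LG}, extract weak$^*$ limits $\chi_{k,i}$ in $L^\infty$ of the functions $\chi_{k,i}^n$. They are nonnegative. Their sum over $i$ is one, because the sums are locally finite uniformly in $n$. Since $E_i$ is closed, for a.e.\ $x\notin\mathsf\Phi_k^{-1}(E_i)$ we have $\chi_{k,i}^n(x)=0$ for large $n$. Hence the limits are admissible for $\mu^P$.

By the Kakutani-Fan-Glicksberg theorem there exists $P\in\mathcal T(P)$, and $\mu^P$ solves~\eqref{MFGd}.
\end{proof}

We can now prove the two main results.

\begin{theorem}\label{th:conv}
Assume {\bf(H1)}-{\bf(H3)} and let $\Delta_n\to0$ be arbitrary. Let $m^n$ solve $({\rm MFG}^{\Delta_n})$, for either scheme, and set $v^n=v^{\Delta_n}[m^n]$. Then every subsequence has a further subsequence such that, for some solution $(v^*,m^*)$ to~\eqref{MFG}:
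\begin{enumerate}[{\rm(i)}]
\item $v^n\to v^*$ locally uniformly in $[0,T]\times\RR^d$.
\item $m^n\to m^*$ in $C([0,T];\Pone)$.
\end{enumerate}
If {\bf(H4)} also holds, then the whole sequence converges.
\end{theorem}

\begin{proof}
By~\eqref{compact}, we can extract a subsequence with $m^n\to m^*$. Proposition~\ref{pr:conv} gives $m^n=\sm^{\Delta_n}[m^n]\to m[m^*]$, so that $m^*=m[m^*]$. Proposition~\ref{pr:SL}(ii) gives $v^n\to v[m^*]$. The last assertion follows from Proposition~\ref{pr:uniq}.
\end{proof}

\begin{remark}
Suppose that $m_0^*$ has a compactly supported density in $L^{\mathsf p}$, with $\mathsf p\in]1,\infty]$. By~\cite[Proposition~4.5]{CSZ}, under~\eqref{old} and for small $\Delta$, the solutions to~\eqref{LG} satisfy $\|\sm^\Delta[\mu](t)\|_{L^{\mathsf p}}\leq\widetilde C\|m_0^*\|_{L^{\mathsf p}}$, uniformly in $\mu$. In that regime the convergence in {\rm(ii)} is therefore also weak in $L^{\mathsf p}$ (weak$^*$ if $\mathsf p=\infty$), and we recover~\cite[Theorem~5.2]{CSZ}. By Proposition~\ref{pr:conv}, the same bound holds for every $m[\mu]$. Hence it holds for $m^*$, whichever scheme and parameters produced it. Outside that regime, we claim no $L^{\mathsf p}$ bound for the discrete densities.
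\end{remark}

\begin{theorem}\label{th:rate}
Assume {\bf(H1)}-{\bf(H5)} and let $(v^*,m^*)$ be the solution to~\eqref{MFG}. Let $\mu$ be any solution to~\eqref{MFGd}, for either scheme, and set
\[
{\rm Err}=\|v^\Delta[\mu]-v^*\|_{L^\infty([0,T]\times\RR^d)}+\max_{t\in[0,T]}d_1(\mu(t),m^*(t)).
\]
Then the following hold, with constants independent of $\Delta$ and $\mu$:
\begin{enumerate}[{\rm(i)}]
\item For every $\lambda\in]0,1/4]$ there exist $\kappa,C_\lambda>0$ such that, if $\Dx\leq\kappa\eps$, then ${\rm Err}\leq C_\lambda(\Dt+\sqrt\nu+\eps^{1-\lambda})$.
\item There exist $K,\widetilde C>0$ such that, if $K\Dx\leq\eps\leq(\Dx)^{3/4}$, then
\[
{\rm Err}\leq\widetilde C\Big(\Dt+\min\Big\{\sqrt{\Dx},\frac{\Dx}{\sqrt{\Dt}}\Big\}\Big).
\]
\item There exists $\vartheta>0$ such that ${\rm Err}\leq C(\Dt+\Dx+\eps)^\vartheta$ for every $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
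Let $(X_k)$ and $y_k=y_k(\sx)$ be associated with $\mu$ as in Section~\ref{s:lg}, and let $y$ be the piecewise affine path through the points $y_k$. Let $\gamma$ be the optimal trajectory from $\sx$ for $J:=J[m^*]$, and let $\bar\gamma$ be its piecewise affine interpolant. By Proposition~\ref{pr:flow}(i), $\dot\gamma$ is $C$-Lipschitz, so that $\|\bar\gamma-\gamma\|_{W^{1,\infty}}\leq C\Dt$. Set
\[
\eta=\Dt+\Dx+\EE\max_k|X_k-y_k|,\qquad\mathcal E=\EE\|\dot y-\dot\gamma\|_{L^1}.
\]
Since $\mu$ solves~\eqref{MFGd}, the law of $y_k$ is within $C\eta$ of $\mu(t_k)$. The law of $\gamma(t_k)$ is $m^*(t_k)$, and both $\mu$ and $m^*$ are $C$-Lipschitz in time. Hence
\begin{equation}\label{dist}
\max_td_1(\mu(t),m^*(t))\leq C(\mathcal E+\eta).
\end{equation}
We show that $\mathcal E\leq C\eta$.

Denote by $J^{\Dt}[\mu]$ the time-discrete cost whose value function is $W_0[\mu]$. Let $h_k=F(\cdot,m^*(t_k))-F(\cdot,\mu(t_k))$ for $k<N$, and define $h_N$ in the same way with $G$. By {\bf(H5)} and~\eqref{dist}, $h_k$ is $C(\mathcal E+\eta)$-Lipschitz. By {\bf(H4)}, $\int h_k\,\dd(\mu(t_k)-m^*(t_k))\leq0$. Therefore
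\[
\EE\big[h_k(y_k)-h_k(\gamma(t_k))\big]\leq C\eta(\mathcal E+\eta).
\]
By optimality, $J^{\Dt}[\mu](y)\leq J^{\Dt}[\mu](\bar\gamma)$. Adding the previous inequalities, with weight $\Dt$ for $k<N$, we get
\begin{equation}\label{LLd}
\EE\big[J^{\Dt}[m^*](y)-J^{\Dt}[m^*](\bar\gamma)\big]\leq C\eta(\mathcal E+\eta).
\end{equation}

Next we pass to the continuous cost. Let $f^*$ be the running cost associated with $m^*$. For a piecewise affine path with position $x$ at time $t_k$ and control $a$, the integrand of $J-J^{\Dt}[m^*]$ at time $t\in[t_k,t_{k+1}]$ is
\[
f^*(t,x-(t-t_k)a,a)-f^*(t_k,x,a).
\]
By {\bf(H5)}, this is a $C\Dt$-Lipschitz function of $(x,a)\in\RR^d\times\overline B(0,C_{\rm b})$. So replacing $J^{\Dt}[m^*]$ by $J$ changes the left-hand side of~\eqref{LLd} by at most $C\Dt(\mathcal E+\Dt)$. Moreover, the first variation of $J$ at $\gamma$ vanishes in the direction $\bar\gamma-\gamma$. Thus~\eqref{taylor} gives $J(\bar\gamma)\leq v^*(0,\sx)+C(\Dt)^2$. By Proposition~\ref{pr:growth},
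\[
\mathcal E^2\leq C\,\EE\big[J(y)-v^*(0,\sx)\big]\leq C\eta(\mathcal E+\eta).
\]
Hence $\mathcal E\leq C\eta$, and the left-hand side of~\eqref{dist} is at most $C\eta$.

We turn to the value function. Propositions~\ref{pr:SL}(i) and~\ref{pr:VW} give $|v_k^\Delta-W_k[\mu]|\leq C(\eps+\sqrt\nu)$. By {\bf(H5)}, $|W_k[\mu]-W_k[m^*]|\leq C\eta$. Finally, $|W_k[m^*]-v^*(t_k,\cdot)|\leq C\Dt$. For one inequality we interpolate a discrete optimal path, and for the other we sample a continuous optimal path and use Jensen's inequality in the control. Since $v^*$ is Lipschitz in time,
\[
{\rm Err}\leq C(\eta+\eps+\sqrt\nu).
\]
Assertions (i) and (iii) now follow from Proposition~\ref{pr:rate}. For (ii), take $\lambda=1/9$ and $K=1/\kappa$ in (i), and note that
\[
\eps^{8/9}\leq(\Dx)^{2/3}\leq\Dt+\sqrt\nu.
\]
The last inequality holds because $\Dt\leq(\Dx)^{2/3}$ implies $\nu\geq(\Dx)^{4/3}$.
\end{proof}

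\begin{remark}
Besides the bounds in the assumptions, $C_\lambda$ and $\widetilde C$ depend on the modulus of continuity of $D^2_{aa}L$ on a compact set. We do not know whether {\rm(i)} holds with $\lambda=0$, or without the condition $\Dx\leq\kappa\eps$. Neither question affects the rate in {\rm(ii)}, which is optimal by the next section.
\end{remark}

\section{Optimality of the error estimate}\label{s:sharp}

\begin{proposition}\label{pr:sharp}
Let $d\geq1$ and $T>0$. There exist $c>0$ and a family of data satisfying {\bf(H1)}-{\bf(H5)} with common bounds, and with $D^2_{aa}L=I_d$, such that the following holds. For all sufficiently small $\Dt$ and $\Dx$, all $\eps$, and both schemes, some member of the family satisfies
\[
d_1(\mu(T),m^*(T))\geq c(\Dt+\sqrt\nu),
\]
where $\mu$ is the solution to~\eqref{MFGd}.
\end{proposition}

\begin{proof}
It suffices to treat $d=1$, since we can add coordinates in which nothing moves. Take $F=G=0$ and $L(x,a)=\frac12|a+b(x)|^2$, with $b\in C_b^2(\RR)$. Then $v^*=0$, $V_k=0$, and $\mathsf\Phi_k(x)=x+\Dt\,b(x)$.

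Suppose first that $\sqrt\nu\geq\Dt$. Take
\[
b\equiv\tfrac12\min\{1,\Dx/\Dt\},\qquad\omega=2\pi\lceil\nu^{-1/2}\rceil,\qquad m_0^*(x)=(1+\cos\omega x)\mathbb I_{[0,1]}(x).
\]
Note that $\omega\Dx\leq4\pi\sqrt{\max\{\Dt,\Dx\}}$ is small. In both schemes the increments of the chain are independent. They equal $\Dx$ with probability $q=b\Dt/\Dx\leq1/2$ and vanish otherwise. Since $2q(\Dx)^2=\nu\Dt$, the squared modulus of their characteristic function at $\omega$ is
\[
1-4q(1-q)\sin^2(\omega\Dx/2)\leq1-2q(\omega\Dx/\pi)^2\leq1-4\Dt.
\]
Therefore
\[
\Big|\int{\rm e}^{{\rm i}\omega x}\dd\mu(T)\Big|\leq\Big(\frac12+\omega\Dx\Big){\rm e}^{-2T},\qquad\text{whereas}\qquad\Big|\int{\rm e}^{{\rm i}\omega x}\dd m^*(T)\Big|=\frac12.
\]
The function ${\rm e}^{{\rm i}\omega x}$ is $\omega$-Lipschitz, so $d_1(\mu(T),m^*(T))\geq c\sqrt\nu$.

Suppose now that $\sqrt\nu<\Dt$, which forces $\Dx<(\Dt)^{3/2}$. Take $m_0^*=\mathbb I_{[0,1]}$ and a fixed $b$ with $b(x)=x$ on a large interval. As long as the cell of $X_k$ lies in that interval, $|X_{k+1}|\leq(1+\Dt)|X_k|+2\Dx$. So the interval can be chosen, depending only on $T$, to contain all the visited cells. By Lemma~\ref{l:chain},
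\[
\EE X_{k+1}=(1+\Dt)\EE X_k+O(\Dt\,\Dx).
\]
The mean of $\mu(T)$ is thus $\frac12(1+\Dt)^N+O(\Dx)$, while the mean of $m^*(T)$ is $\frac12{\rm e}^T$. Hence $d_1(\mu(T),m^*(T))\geq c\Dt-C(\Dt)^{3/2}$, and the result follows after decreasing $c$.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{l:convex}]
The function $\psi=K|\cdot|^2-\phi$ is convex, so its Laplacian is a nonnegative measure. Let $\varsigma$ be the restriction of this measure to $B(0,R+2)$. Testing against a cutoff function shows that the mass of $\varsigma$ is bounded in terms of $(d,K,R)$.

Let $x\in B(0,R)$ be a point of differentiability, let $r\leq1$, and set $h(z)=\psi(x+z)-\psi(x)-\la D\psi(x),z\ra$. This function is convex and nonnegative, and $\omega_r(x)\leq\sup_{|z|\leq r}h(z)$. By Jensen's inequality, the supremum is at most $2^d$ times the mean of $h$ over $B(0,2r)$. By Green's formula, the mean of $h$ over the sphere of radius $r'\leq2$ equals $c_d\int_0^{r'}t^{1-d}\varsigma(B(x,t))\,\dd t$. Therefore
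\[
\omega_r(x)\leq2^dc_d\int_0^{2r}t^{1-d}\varsigma(B(x,t))\,\dd t.
\]
By Fubini's theorem, $\int\varsigma(B(x,t))\,\dd x\leq C't^d$, which gives the first estimate.

The same bound yields $\omega_r(x)\leq C'r^2\mathcal M\varsigma(x)$ for $r\leq1$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. For $r\geq1$ we have $\omega_r\leq2Kr\leq2Kr^2$. Thus $\Lambda\leq C'\mathcal M\varsigma+2K$ in $B(0,R)$, and the second estimate follows from the weak type $(1,1)$ inequality.
\end{proof}

\end{document}
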